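\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rep}{\mathfrak{R}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\HH}{\mathcal{H}}

\title{Simple circuits generate grounded persistent path homology:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grounded persistent path homology (GrPPH) assigns a barcode to a weighted digraph.
Chaplin, Harrington and Tillmann proved that every bar starts at $0$ and that the bars can be represented by a basis of circuits in the digraph.
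We give a short, self-contained proof of this theorem, over any field.
One linear map, which replaces shortcut edges by shortest paths, identifies all the cycles that have died by a given time, and the basis is then chosen greedily.
A few more lines show that the circuits can be taken to be simple, as those authors conjectured.
The death times are explicit sizes of the chosen circuits.
\end{abstract}

\section{Introduction}

A barcode computed from a network is most useful when each bar can be traced back to a part of that network.
For directed networks, one source of barcodes is the path homology of Grigor'yan, Lin, Muranov and Yau~\cite{GLMY12}, made persistent by Chowdhury and M\'emoli~\cite{CM}.
Given a weighted digraph $G$, one joins $a$ to $b$ at time $t$ if $b$ can be reached from $a$ within distance $t$, and takes the homology of the resulting digraphs $G^t$.
However, cycles in $G^t$ may use shortcut edges which do not belong to $G$.

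Chaplin, Harrington and Tillmann~\cite{CHT} addressed this with grounded persistent path homology (GrPPH).
There, the edges of $G$ may be used in cycles from the start, while boundaries still come from $G^t$.
Their main theorem says that the whole barcode is carried by a suitable basis of circuits in $G$.
An arbitrary basis of circuits will not do (see Example~\ref{ex:theta}), since the basis must be compatible with the order in which cycles die.

There are related results for undirected spaces.
Gasparovic et al.~\cite{Gasparovic} read off the degree $1$ intrinsic \v{C}ech barcode of a metric graph from a shortest system of loops, and Virk~\cite{Virk} obtained such a description for geodesic spaces.
We show that GrPPH has a description of the same kind, for a directed notion of size, and that it can be proved directly from the definitions.

\subsection{Contributions and outline}

Section~\ref{sec:background} recalls the definitions.
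We write $\HH(G)$ for the GrPPH of $G$ and $H(G,t)$ for its value at time $t$.
In Section~\ref{sec:reps} we prove the following.

\begin{theorem}\label{thm:main}
Let $G$ be a weighted digraph of circuit rank $m$. With coefficients in any field,
\begin{enumerate}[label=(\alph*)]
\item each map $H(G,0)\to H(G,t)$ is surjective, so every bar of $\HH(G)$ starts at $0$;
\item $H(G,0)$ is the cycle space of the underlying undirected graph;
\item there are simple circuits $p_1,\dots,p_m$ in $G$ whose representatives form a persistence basis of $\HH(G)$; and
\item these can be chosen greedily in order of the size $\sigma$ of Definition~\ref{def:short}, and then the bar of $p_i$ is $[0,\sigma(p_i))$.
\end{enumerate}
\end{theorem}

Over $\mathbb{R}$, and without the word `simple', parts (a)--(c) are the theorem of~\cite[\S1.1 and \S4.3]{CHT}.
That the circuits can be simple is conjectured in~\cite[\S4.3]{CHT}.
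All our references to, and comparisons with, that paper concern its arXiv version of October 2022.

The proof in~\cite{CHT}, which is the only one we know of, passes through the critical values of the filtration one by one.
Each transition map is factored into an isomorphism, established by a chain homotopy, and a sequence of maps which each add one $2$-chain.
Generators of the successive kernels are pulled back through this factorisation, rerouted into $G$ and assembled into a basis.

We never compare consecutive stages of the filtration.
Instead, we compute the kernel of $H(G,0)\to H(G,t)$ in one step, using a retraction which does not depend on $t$ (Proposition~\ref{prop:kernel}).
Apart from linear algebra, the only fact we use without proof is that the fundamental circuits of a spanning forest give a basis of the cycle space.

In Section~\ref{sec:consequences} we recover the functoriality and decomposition theorems of~\cite{CHT}, and in Section~\ref{sec:examples} we give examples.
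Appendix~\ref{app:flag} treats the variant built on the directed flag complex.

\subsection{Sources of the ideas}

Several ingredients are borrowed, although we prove them here.
Lemma~\ref{lem:squares} repackages the description of $1$-boundaries by double edges, triangles and squares in~\cite[Proposition~2.9]{GLMY14} and~\cite[\S3]{DLW}.
Lemma~\ref{lem:trail} is a variant of a lemma in~\cite[\S4.1]{CHT}.
A map sending shortcut edges to paths is used in~\cite[\S6.1]{CHT} for digraphs made of two parallel paths, and a similar device appears for fundamental groupoids in~\cite[Proposition~2.2]{DIMZ}.
Greedy selection is the classical way to find a minimum cycle basis~\cite{Horton}; for matroid methods in persistence, see~\cite{HG}.
What we add is the use of the retraction to find the whole kernel for an arbitrary $G$, and a notion of size which does not increase when a circuit is cut at a repeated vertex.

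\section{Background}\label{sec:background}

All vector spaces are over a fixed field, and the parameter $t$ ranges over $[0,\infty)$.

\subsection{Directed graphs}

\begin{defin}
\begin{enumerate}[label=(\alph*)]
\item A \emph{weighted digraph} $G=(V,E,w)$ consists of a finite set $V$, a set $E$ of ordered pairs of distinct vertices, and weights $w\colon E\to(0,\infty)$.
\item A \emph{walk} is a sequence $p=(v_0,e_1,v_1,\dots,e_k,v_k)$, with $k\geq0$, in which each $e_i\in E$ is either $(v_{i-1},v_i)$ or $(v_i,v_{i-1})$. Its $i$th \emph{step} is called \emph{forward} or \emph{backward} accordingly.
\item A \emph{trail} $v_0\leadsto v_k$ is a walk with only forward steps. A \emph{path} is a trail with no repeated vertex.
\item A \emph{circuit} is a walk with $v_0=v_k$. It is \emph{simple} if $v_0,\dots,v_{k-1}$ are distinct.
\item The \emph{distance} $d(a,b)$ is the least total weight of a path $a\leadsto b$, or $\infty$ if there is none. It satisfies $d(a,a)=0$ and the triangle inequality.
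\end{enumerate}
\end{defin}

\subsection{Path homology}

We work with formal linear combinations of words in the vertices, where \emph{a word with two equal consecutive letters is zero}.
In particular, $aa=0$.
The boundary maps that we need are
\[
\partial(ab)=b-a,\qquad \partial(axb)=ax+xb-ab .
\]
These formulae remain true when the word on the left is zero, and $\partial\partial=0$.

\begin{defin}
For a digraph $D$, let $C_1(D)$ be the span of the words $ab$ for which $(a,b)$ is an edge of $D$. We identify each edge with its word.
Let $\Omega_2(D)$ consist of the linear combinations $\omega$ of words $axb$, with $a\to x\to b$ in $D$, which satisfy $\partial\omega\in C_1(D)$.
\end{defin}

\begin{notation}
The \emph{representative} of a walk $p$ in $G$ is $\rep(p)=\sum_i\pm e_i\in C_1(G)$, with sign $+$ on forward steps and $-$ on backward steps.
We write $Z=Z(G)$ for the kernel of $\partial$ on $C_1(G)$.
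\end{notation}

Thus $Z$ is the cycle space of the underlying undirected graph, in which opposite edges of $G$ become parallel edges.
Its dimension is the \emph{circuit rank}.
It contains the representative of every circuit.
It is spanned by the representatives of simple circuits, since the fundamental circuits of a spanning forest give a basis.

\subsection{Grounded persistent path homology}

\begin{defin}[{\cite{CHT}}]
Let $G^t$ be the digraph on $V$ with an edge $(a,b)$ whenever $a\neq b$ and $d(a,b)\leq t$. Put
\[
Z_t=\{z\in C_1(G\cup G^t):\partial z=0\},\qquad
B_t=\partial\,\Omega_2(G^t),\qquad
H(G,t)=Z_t/B_t .
\]
Both $Z_t$ and $B_t$ grow with $t$, which gives maps $H(G,s)\to H(G,t)$ for $s\leq t$.
The resulting persistent vector space is the \emph{grounded persistent path homology} $\HH(G)$.
\end{defin}

\begin{defin}
Let $\pi_t\colon Z\to H(G,t)$ be induced by the inclusion $Z\subseteq Z_t$.
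A \emph{persistence basis} is a basis $z_1,\dots,z_m$ of $Z$ such that, for every $t$, the non-zero terms of the list $\pi_t(z_1),\dots,\pi_t(z_m)$ form a basis of $H(G,t)$.
\end{defin}

A persistence basis splits $\HH(G)$ into $m$ interval summands.
The \emph{bar} of $z_i$ is the interval $\{t:\pi_t(z_i)\neq0\}$, and these bars form the \emph{barcode}.

\section{Representatives for GrPPH}\label{sec:reps}

Fix a weighted digraph $G$.
Our aim is to show that $\pi_t$ is surjective and that its kernel is spanned by simple circuits.
We write $\equiv$ for congruence modulo $B_t$.

\subsection{Boundaries}

Allowing vertices to coincide lets us describe all boundaries with one shape.

\begin{defin}
A \emph{$t$-square} is a chain $ax+xb-yb-ay$, where $a,x,b,y$ are vertices, not necessarily distinct, and $d(a,x)$, $d(x,b)$, $d(y,b)$ and $d(a,y)$ are all at most $t$.
\end{defin}

Taking $y=a$ shows that $ax+xb-ab$ is a $t$-square whenever $d(a,x),d(x,b),d(a,b)\leq t$.

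\begin{lemma}\label{lem:squares}
The $t$-squares span $B_t$.
\end{lemma}
\begin{proof}
A $t$-square lies in $C_1(G^t)$ and equals $\partial(axb-ayb)$, where each of the two words is zero or follows edges of $G^t$. Hence it lies in $B_t$.

Conversely, let $\omega=\sum c_{axb}\,axb\in\Omega_2(G^t)$, the sum being over $a\to x\to b$ in $G^t$.
The terms with given endpoints $a,b$ contribute
\[
\sum_x c_{axb}\,(ax+xb-ab)
\]
to $\partial\omega$.
If $d(a,b)\leq t$, each bracket is a $t$-square.
Otherwise $ab$ is a non-zero word which is not an edge of $G^t$, so its coefficient $-\sum_x c_{axb}$ in $\partial\omega$ vanishes.
The displayed sum is then unchanged if we replace $ab$ by $ay+yb$, for one fixed $y$ with $a\to y\to b$ in $G^t$.
This makes each bracket a $t$-square.
\end{proof}

An edge of $G$ may enter $G^t$ before $t$ reaches its weight, so we measure steps by $d$ rather than by $w$.

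\begin{defin}
A step along the edge $(u,v)$, in either direction, has \emph{cost} $d(u,v)$.
The cost of a walk is the sum of the costs of its steps.
\end{defin}

\begin{lemma}\label{lem:trail}
If $p\colon a\leadsto b$ is a trail in $G$ of cost at most $t$, then $\rep(p)\equiv ab$.
\end{lemma}
\begin{proof}
Let $a=v_0,\dots,v_k=b$ be the vertices of $p$. Telescoping gives
\begin{equation}\label{eq:fan}
\rep(p)-ab=\sum_{i=1}^k\,(av_{i-1}+v_{i-1}v_i-av_i).
\end{equation}
By the triangle inequality, $d(v_i,v_j)\leq t$ for all $i\leq j$, so each bracket is a $t$-square.
\end{proof}

\subsection{Circuit sizes}

Next we describe the circuits of $G$ which look like $t$-squares.

\begin{defin}\label{def:short}
A circuit $p$ is \emph{$t$-short} if its steps can be given labels in $\{1,2,3,4\}$ so that
\begin{enumerate}[label=(\roman*)]
\item the labels are non-decreasing along $p$;
\item steps labelled $1$ or $2$ are forward, and steps labelled $3$ or $4$ are backward; and
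\item the steps with any one label have total cost at most $t$.
\end{enumerate}
The \emph{size} $\sigma(p)$ is the least such $t$, or $\infty$ if there is none.
\end{defin}

Equivalently, a $t$-short circuit follows trails $a\leadsto x$ and $x\leadsto b$, and then returns backwards along trails $y\leadsto b$ and $a\leadsto y$.
Each of these four \emph{sides} has cost at most $t$ and may have no steps.
Note that a circuit comes with a starting vertex, on which its size may depend.

\begin{lemma}\label{lem:split}
The representative of a $t$-short circuit is a sum of representatives of simple $t$-short circuits.
\end{lemma}
\begin{proof}
Let $p$ be $t$-short with $k$ steps.
If $p$ is not simple, then $v_i=v_j$ for some $0\leq i<j<k$.
Steps $i+1,\dots,j$ form a circuit $p'$, the other steps in their original order form a circuit $p''$, and $\rep(p)=\rep(p')+\rep(p'')$.
Conditions (i)--(iii) survive the deletion of steps, so $p'$ and $p''$ are $t$-short.
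Both have fewer than $k$ steps, and we conclude by induction.
\end{proof}

\subsection{Persistence bases}

The following proposition is the main step.

\begin{prop}\label{prop:kernel}
The map $\pi_t\colon Z\to H(G,t)$ is surjective, and its kernel is spanned by the representatives of the simple circuits of size at most $t$.
\end{prop}
\begin{proof}
Whenever $d(a,b)<\infty$, choose a path $\gamma_{ab}\colon a\leadsto b$ in $G$: the single edge if $(a,b)\in E$, and a shortest path otherwise.
In both cases $\cost(\gamma_{ab})\leq d(a,b)$.
Define a linear map
\[
\rho\colon C_1(G\cup G^t)\to C_1(G),\qquad \rho(ab)=\rep(\gamma_{ab}).
\]
This formula also holds for $a=b$, when both sides are zero.
The map $\rho$ fixes the edges of $G$, and $\rho(ab)\equiv ab$ for the edges of $G^t$, by Lemma~\ref{lem:trail}. Hence
\begin{equation}\label{eq:rho}
\rho(z)\equiv z\qquad\text{for all }z\in C_1(G\cup G^t).
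\end{equation}
If $z\in Z_t$, then $\rho(z)$ is therefore a cycle in $C_1(G)$ with the same homology class. So $\pi_t$ is surjective.

By Lemma~\ref{lem:split}, it remains to show that $\ker\pi_t=Z\cap B_t$ is the span of the representatives of all $t$-short circuits.
If $p$ is $t$-short, then applying Lemma~\ref{lem:trail} to its four sides shows that $\rep(p)$ is congruent to a $t$-square. So $\rep(p)\in Z\cap B_t$.

Conversely, let $z\in Z\cap B_t$.
Then $z=\rho(z)$, so by Lemma~\ref{lem:squares}, $z$ is a linear combination of images of $t$-squares under $\rho$.
Each such image
\[
\rep(\gamma_{ax})+\rep(\gamma_{xb})-\rep(\gamma_{yb})-\rep(\gamma_{ay})
\]
is the representative of the $t$-short circuit with sides $\gamma_{ax},\gamma_{xb},\gamma_{yb},\gamma_{ay}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the weights are positive, $G^0$ has no edges. So $Z_0=Z$ and $B_0=0$, which is (b).
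Part (a) is then the surjectivity of $\pi_t$.

List the finitely many simple circuits of $G$ in order of non-decreasing size.
Keep a circuit if its representative is not in the span of the earlier representatives.
The circuits kept from any initial segment of the list give a basis for the span of that segment.
In particular, all the kept circuits $p_1,\dots,p_m$ give a basis of $Z$, and by Proposition~\ref{prop:kernel} those of size at most $t$ give a basis of $\ker\pi_t$.
Thus $\pi_t$ kills $\rep(p_i)$ when $\sigma(p_i)\leq t$ and, being surjective, sends the other $\rep(p_i)$ to a basis of $H(G,t)$.
This proves (c) and (d).
\end{proof}

\section{Functoriality and decomposition}\label{sec:consequences}

The other two structural theorems announced in~\cite[\S1.1]{CHT} also follow quickly.
A \emph{contraction} $f\colon G\to G'$ is a vertex map which sends each edge to an edge or to a single vertex, and does not increase distances.

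\begin{cor}
GrPPH is functorial with respect to contractions.
\end{cor}
\begin{proof}
The linear map $ab\mapsto f(a)f(b)$ sends $Z_t(G)$ into $Z_t(G')$ and $t$-squares to $t$-squares.
By Lemma~\ref{lem:squares}, it induces maps $H(G,t)\to H(G',t)$.
The formula is independent of $t$, and respects identities and composition.
\end{proof}

\begin{cor}
If $G$ is the union of weighted subgraphs $G_1$ and $G_2$ which share at most one vertex, then $\HH(G)\cong\HH(G_1)\oplus\HH(G_2)$.
\end{cor}
\begin{proof}
A path between two vertices of $G_i$ stays in $G_i$, so steps in $G_i$ have the same cost there as in $G$.
Every simple circuit of $G$ lies in $G_1$ or $G_2$, and has the same size there as in $G$.
Hence $Z(G)=Z(G_1)\oplus Z(G_2)$ and, by Proposition~\ref{prop:kernel}, $\ker\pi_t$ is the direct sum of the corresponding kernels for $G_1$ and $G_2$.
Passing to quotients gives isomorphisms which are compatible with increasing $t$.
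\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:theta}
This digraph is taken from~\cite[\S4.3]{CHT}.
It has edges $a\to x\to b$ and $a\to y\to b$ of weight $1$, and an edge $x\to y$ of weight $2$.
The outer circuit, started at $a$, has size $1$.
Each of the two triangles contains a step of cost $2$, and has size $2$ when started at its source.
The greedy rule keeps the outer circuit and one triangle, so the bars are $[0,1)$ and $[0,2)$.
The two triangles give a basis of $Z$ but not a persistence basis, since both survive in the one-dimensional space $H(G,1)$.
\end{example}

\begin{example}
If the underlying graph is a single cycle, then the only bar ends at the least size of a circuit going once around it.
\begin{enumerate}[label=(\alph*)]
\item For a directed cycle with $n$ edges of weight $1$, only two labels can be used, and the bar is $[0,\lceil n/2\rceil)$.
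\item For a $4$-cycle whose edges alternate in direction, no labelling exists, and the bar is $[0,\infty)$.
\item For edges $a\to x\to b$ of weight $1$ and $a\to b$ of weight $10$, the last edge has cost $2$, and the bar is $[0,2)$. So costs cannot be replaced by weights in Definition~\ref{def:short}.
\end{enumerate}
\end{example}

\appendix
\section{Representatives with the directed flag complex}\label{app:flag}

In the variant of~\cite[Appendix~A]{CHT}, the space $B_t$ is replaced by the span $B'_t$ of the \emph{triangles} $ax+xb-ab$, where $a,x,b$ are distinct and $d(a,x),d(x,b),d(a,b)\leq t$.
The same retraction recovers the circuit basis theorem stated there.

\begin{prop}
The persistent vector space $(Z_t/B'_t)_{t\geq0}$ has a persistence basis consisting of representatives of circuits in $G$.
\end{prop}
\begin{proof}
When $p$ is a path of cost at most $t$, the first bracket in~\eqref{eq:fan} is zero and the others are triangles.
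Each $\gamma_{ab}$ is a path, so~\eqref{eq:rho} holds modulo $B'_t$.
Since $\rho$ also fixes $Z$, the map $Z\to Z_t/B'_t$ is surjective with kernel $Z\cap B'_t=\rho(B'_t)$.
The image of a triangle under $\rho$ represents the circuit which follows $\gamma_{ax}$ and $\gamma_{xb}$ and returns along $\gamma_{ab}$.
List these circuits in the order in which their triangles appear, followed by all simple circuits.
The list spans $Z$, and each kernel is spanned by an initial segment.
The greedy choice in the proof of Theorem~\ref{thm:main} therefore gives a persistence basis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHT}
T.~Chaplin, H.~A. Harrington and U.~Tillmann.
Grounded persistent path homology: a stable, topological descriptor for weighted digraphs.
arXiv:2210.11274 (2022). Journal version: \emph{Found. Comput. Math.} 25 (2025), 1711--1776.

\bibitem{CM}
S.~Chowdhury and F.~M\'emoli.
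Persistent path homology of directed networks.
\emph{Proc. ACM--SIAM Symposium on Discrete Algorithms} (2018). arXiv:1701.00565.

\bibitem{DLW}
T.~K. Dey, T.~Li and Y.~Wang.
An efficient algorithm for $1$-dimensional (persistent) path homology.
arXiv:2001.09549 (2020).

\bibitem{DIMZ}
S.~Di, S.~O. Ivanov, L.~Mukoseev and M.~Zhang.
On the path homology of Cayley digraphs and covering digraphs.
arXiv:2305.15683 (2023).

\bibitem{Gasparovic}
E.~Gasparovic, M.~Gommel, E.~Purvine, R.~Sazdanovic, B.~Wang, Y.~Wang and L.~Ziegelmeier.
A complete characterization of the $1$-dimensional intrinsic \v{C}ech persistence diagrams for metric graphs.
arXiv:1702.07379 (2017).

\bibitem{GLMY12}
A.~Grigor'yan, Y.~Lin, Y.~Muranov and S.-T. Yau.
Homologies of path complexes and digraphs.
arXiv:1207.2834 (2012).

\bibitem{GLMY14}
A.~Grigor'yan, Y.~Lin, Y.~Muranov and S.-T. Yau.
Homotopy theory for digraphs.
\emph{Pure Appl. Math. Q.} 10 (2014), 619--674.

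\bibitem{HG}
G.~Henselman and R.~Ghrist.
Matroid filtrations and computational persistent homology.
arXiv:1606.00199 (2016).

\bibitem{Horton}
J.~D. Horton.
A polynomial-time algorithm to find the shortest cycle basis of a graph.
\emph{SIAM J. Comput.} 16 (1987), 358--366.

\bibitem{Virk}
\v{Z}.~Virk.
$1$-dimensional intrinsic persistence of geodesic spaces.
arXiv:1709.05164 (2017).

\end{thebibliography}
\end{document}
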